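\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{A short proof of Szemer\'edi's theorem in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rimani\'c and Wolf bounded the relative density of a set of primes up to $N$ with no $k$-term arithmetic progression in terms of the corresponding density for the integers up to $(\log\log N)^{c_k}$. We give a short elementary proof of their theorem, with $c_k=1/(2k+3)$. It needs neither a dense model theorem nor a counting lemma, and the sieve estimate is proved from scratch. The only facts about primes that we quote are Chebyshev's bounds.
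\end{abstract}

\maketitle

\section{Introduction}

Write $[N]:=\{1,\dots,N\}$ and let $\cP_N$ be the set of primes in $[N]$. Fix $k\geq 3$, and call a set \emph{progression-free} if it contains no $k$-term arithmetic progression with non-zero common difference. Let $r_k(N)$ and $r_k(\cP_N)$ be the largest sizes of progression-free subsets of $[N]$ and $\cP_N$, and put
\[
\alpha_k(N):=\frac{r_k(N)}{N},\qquad \alpha_k(\cP_N):=\frac{r_k(\cP_N)}{|\cP_N|}.
\]
For real $y\geq 1$ we read $\alpha_k(y)$ as $\alpha_k(\lfloor y\rfloor)$. Szemer\'edi's theorem says that $\alpha_k(N)\to 0$, and there are now quantitative versions such as
\begin{align*}
\alpha_3(N)&\ll \exp\big(-(\log N)^{1/6-o(1)}\big) &&\text{\cite{Raghavan}},\\
\alpha_4(N)&\ll (\log N)^{-c} &&\text{\cite{GT4}},\\
\alpha_k(N)&\ll_k \exp\big(-(\log\log N)^{c}\big)\quad (k\geq 5) &&\text{\cite{LSS}},
\end{align*}
where $c>0$ may depend on $k$. Green and Tao \cite{GT} deduced from Szemer\'edi's theorem that $\alpha_k(\cP_N)\to0$. Rimani\'c and Wolf \cite{RW} made this deduction quantitative by proving the following for $k\geq4$ and some $c_k>0$. Our purpose is to prove it more simply.

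\begin{thm}\label{main}
Let $k\geq 3$ and $c_k:=1/(2k+3)$. For all $N\geq 16$,
\[
\alpha_k(\cP_N)\ll_k \alpha_k\big((\log\log N)^{c_k}\big).
\]
\end{thm}

The exponent obtained in \cite{RW} is doubly exponentially small in $k$, but we claim no record for $\alpha_k(\cP_N)$ itself. Ter\"av\"ainen and Wang \cite{TW} have improved on what Theorem \ref{main} gives with the estimates above, using the quasipolynomial inverse theorem for the Gowers norms and the equidistribution of nilsequences. A recent preprint of OpenAI \cite{OpenAI} announces quasipolynomial bounds in the integers for every $k$, and bounds of that strength apply to the primes on grounds of density alone. We use none of these results, nor any other bound for $\alpha_k(N)$ beyond the trivial $\alpha_k(N)\geq 1/N$.

The proof in \cite{RW} follows the simplified route to the Green--Tao theorem found by Conlon, Fox and Zhao \cite{CFZ,CFZexp} and Zhao \cite{Zhao}, which remains the standard one (see for instance \cite{Shao}). One first approximates the sparse set by a bounded function, using the dense model theorem \cite{Gowers,RTTV}. One then shows, by induction and densification, that the approximation preserves the count of progressions. Finally one needs a pseudorandom majorant for the primes, which \cite{RW} takes from Henriot \cite{Henriot}.

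We do not approximate the sparse set at all. In Section \ref{sec:rel} we write down $k$ dual functions and consider the set on which all of them are small. By construction this set has few progressions and contains most of the given progression-free set. It cannot be too sparse, because the majorant is orthogonal to polynomials in dual functions. Section \ref{sec:primes} applies this to the primes. The two estimates needed there are proved in the appendices, one by expanding Selberg's weights and the other by the Cauchy--Schwarz inequality.

Several ingredients are borrowed. The $W$-trick, the boundedness of dual functions, the use of polynomials in them to detect their level sets, and the weighted Cauchy--Schwarz argument all come from \cite{GT}. Taking $W$ to be as large as a power of $N$ follows \cite{HdR,Henriot,RW}. Exchanging the functions in a count one at a time for bounded ones built from dual functions is the idea behind densification \cite{CFZ}. Enclosing a progression-free set in a set with few progressions is the theme of the container method \cite{BMS,ST}. The sieve weights are Selberg's, written in terms of Ramanujan sums as in the enveloping sieve of \cite{RR,GTres}. We use them at two different levels; to our recollection a device of this kind occurs in the work of Tao and Ziegler on polynomial patterns \cite{TZ}, and we claim no priority for it. What we have not seen elsewhere is the argument for Theorem \ref{relative}, which replaces both the dense model theorem and the counting lemma.

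Throughout, implied constants and the rate of decay of $o(1)$ terms depend only on $k$.

\section{A relative Szemer\'edi theorem from dual functions}\label{sec:rel}

Let $L$ be a positive integer. For a function $h$ on $\ZZ$ we abbreviate $\E_{x\in[L]}h(x)$ to $\E h$, and for functions $h_1,\dots,h_k$ supported on $[L]$ we set
\[
\Lambda(h_1,\dots,h_k):=\frac1{L^2}\sum_{x\in\ZZ}\sum_{d\in[L]}h_1(x+d)h_2(x+2d)\cdots h_k(x+kd).
\]
Trivial progressions are not counted. We begin with the averaging argument of Varnavides \cite{Var}.

\begin{lem}[Dense setting]\label{varnavides}
If $M\in[L]$ and $B\subseteq[L]$, then
\[
\E 1_B\leq 2\alpha_k(M)+2M^2\Lambda(1_B,\dots,1_B).
\]
\end{lem}

\begin{proof}
Put $H:=\lfloor L/M\rfloor\geq L/(2M)$ and consider the $2LH$ progressions $P=\{a+d,\dots,a+Md\}$ with $-L<a\leq L$ and $d\in[H]$. Deleting a point from each $k$-term progression in $B\cap P$ shows that $|B\cap P|$ is at most $r_k(M)$ plus the number of such progressions. Each element of $[L]$ lies in exactly $MH$ of the $P$. Each $k$-term progression lies in at most $M^2$ of them, since the positions of its first two terms determine $a$ and $d$. Summing over $P$ gives
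\[
MH|B|\leq 2LH\,r_k(M)+M^2L^2\Lambda(1_B,\dots,1_B),
\]
and we divide by $MHL$.
\end{proof}

Pseudorandomness will be measured against the following functions. Let $J:=\{\pm1,\dots,\pm(k-1)\}$.

\begin{definition}[Dual functions]
Given $f\colon\ZZ\to[0,\infty)$, an \emph{$f$-dual function} is a function
\[
D(x)=\E_{d\in[L]}\prod_{j\in J}f_j(x+jd),
\]
where each $f_j$ is either $f$ or a function from $\ZZ$ to $[0,1]$.
\end{definition}

\begin{thm}[Relative Szemer\'edi theorem]\label{relative}
Let $M\in[L]$, $K\geq1$ and $\delta>0$, and let $m\geq kKM^{2k+2}$ be an integer. Let $0\leq f\leq\nu$ be functions on $\ZZ$, with $f$ supported on a progression-free subset of $[L]$. Suppose that
\begin{enumerate}[\rm(i)]
\item every $f$-dual function is at most $K$ on $[L]$;
\item $|\E(\nu-1)D_1\cdots D_s|\leq\delta$ whenever $0\leq s\leq m$ and $D_1,\dots,D_s$ are $f$-dual functions.
\end{enumerate}
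Then
\[
\E f\leq 2\alpha_k(M)+\frac{k+2}{M}+2^m\delta.
\]
\end{thm}

\begin{proof}
Let $\varepsilon_i:=M^{2i-2k-3}$, so that $\varepsilon_i=M^{-2}\varepsilon_{i+1}$ and $\varepsilon_k=M^{-3}$. For $i=1,\dots,k$ in turn define
\begin{align*}
D_i(x)&:=\E_{d\in[L]}\prod_{1\leq j<i}1_{B_j}\big(x+(j-i)d\big)\prod_{i<j\leq k}f\big(x+(j-i)d\big),\\
B_i&:=\{x\in[L]: D_i(x)\leq\varepsilon_i\}.
\end{align*}
Each $D_i$ is an $f$-dual function, and for every $h$ supported on $[L]$ we have
\[
\E hD_i=\Lambda(1_{B_1},\dots,1_{B_{i-1}},h,f,\dots,f).
\]
It follows that
\begin{equation}\label{chain}
\E fD_1=\Lambda(f,\dots,f)=0\qquad\text{and}\qquad \E fD_{i+1}=\E 1_{B_i}D_i\leq\varepsilon_i\quad(1\leq i<k).
\end{equation}
Likewise the set $B:=B_1\cap\dots\cap B_k$ satisfies $\Lambda(1_B,\dots,1_B)\leq\E 1_{B_k}D_k\leq M^{-3}$, so by Lemma \ref{varnavides}
\begin{equation}\label{Bsmall}
\E 1_B\leq 2\alpha_k(M)+2/M.
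\end{equation}

It remains to compare $\E f$ with $\E 1_B$. Put
\[
F:=M\sum_{i=1}^k\frac{D_i}{\varepsilon_i}\qquad\text{and}\qquad g:=\Big(1-\frac Fm\Big)^m.
\]
Then $\E fF\leq(k-1)/M$ by \eqref{chain}, and $F\geq M$ on $[L]\setminus B$. The coefficients $M/\varepsilon_i$ have sum at most $kM^{2k+2}\leq m/K$. Hence (i) gives $0\leq F\leq m$ on $[L]$, and there we have $g\geq0$ and
\[
1-F\leq g\leq e^{-F}\leq 1_B+1/M.
\]
Moreover, $g$ is a polynomial in $D_1,\dots,D_k$ of degree at most $m$, and the absolute values of its coefficients have sum at most $2^m$. So $\E\nu g\leq\E g+2^m\delta$ by (ii). Altogether
\[
\E f\leq\E fF+\E fg\leq\frac{k-1}M+\E\nu g\leq\frac kM+\E 1_B+2^m\delta,
\]
and \eqref{Bsmall} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:primes}

We use Chebyshev's bounds in the form $\prod_{p\leq y}p\leq4^y$ and $|\cP_N|\gg N/\log N$. Theorem \ref{main} is trivial for bounded $N$, so from now on $N$ is large in terms of $k$. Set
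\[
w:=\tfrac14\log N,\qquad W:=\prod_{p\leq w}p,\qquad L:=\lfloor N/W\rfloor,\qquad \ell:=\log\log N,\qquad M:=\lfloor\ell^{\,c_k}\rfloor.
\]
Since $W\leq 4^w\leq N^{2/5}$, we have $L\geq\sqrt N$. As usual, we first pass to a residue class modulo $W$.

\begin{thm}[The bound in one residue class]\label{mainW}
Let $0\leq b<W$ be coprime to $W$. Let $A\subseteq[L]$ be progression-free, and suppose that $Wn+b$ is a prime greater than $\sqrt N$ for every $n\in A$. Then
\[
|A|\ll\alpha_k(M)\,\frac{W}{\phi(W)}\,\frac{L}{\log N}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{mainW}]
Every prime in $(\sqrt N,N]$ has the form $Wn+b$ with $n\in[L]$, for one of the $\phi(W)$ admissible values of $b$. Split a progression-free subset of $\cP_N$ accordingly and apply Theorem \ref{mainW} to each part. This gives
\[
r_k(\cP_N)\ll\sqrt N+\alpha_k(M)\frac N{\log N}.
\]
As $\alpha_k(M)\geq1/M$, the term $\sqrt N$ can be absorbed, and we divide by $|\cP_N|\gg N/\log N$.
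\end{proof}

We now fix $b$ and $A$ as in Theorem \ref{mainW} and construct the majorant. For a prime $p>w$ and $n\in\ZZ$ let
\[
u_p(n):=\begin{cases}-1&\text{if }p\mid Wn+b,\\ 1/(p-1)&\text{otherwise.}\end{cases}
\]
For $R\geq1$ let $\cQ(R)$ be the set of squarefree $q\leq R$ coprime to $W$, put $u_q:=\prod_{p\mid q}u_p$, and define
\[
G(R):=\sum_{q\in\cQ(R)}\frac1{\phi(q)},\qquad \nu_R(n):=\frac1{G(R)}\Big(\sum_{q\in\cQ(R)}u_q(n)\Big)^2.
\]
Note that $G(R)\geq1$ and $0\leq\nu_R\leq R^2$. If $n\in A$ and $R\leq\sqrt N$, then $u_q(n)=1/\phi(q)$ for all $q\in\cQ(R)$, and so
\begin{equation}\label{majorant}
\nu_R(n)=G(R)\geq\frac{\phi(W)}W\log R.
\end{equation}
The inequality holds because $W/(\phi(W)\phi(q))$ is the sum of $1/a$ over the positive integers $a$ whose prime factors above $w$ are exactly those of $q$, and every $a\leq R$ arises from some $q\in\cQ(R)$.

The next estimate is explicit in the number of forms and allows each form its own sieve level. It is proved in Appendix \ref{app:sieve}.

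\begin{prop}[Linear forms estimate]\label{lfc}
Let $\psi_1,\dots,\psi_t\colon\ZZ^v\to\ZZ$ be affine-linear forms, none of which is constant modulo any prime $p>w$. Call a prime $p>w$ \emph{exceptional} if, for some $i\neq j$, the proportion of $x\in(\ZZ/p\ZZ)^v$ with
\[
W\psi_i(x)+b\equiv W\psi_j(x)+b\equiv0\pmod p
\]
exceeds $p^{-2}$. Suppose that there are at most $\kappa$ exceptional primes, and put $\sigma:=4^{t+2}(\kappa+1)/w$. If $R_1,\dots,R_t\geq1$ and $X\subseteq\ZZ^v$ is a product of intervals, each containing at least $Y$ integers, then
\[
\Big|\E_{x\in X}\prod_{i=1}^t\nu_{R_i}(\psi_i(x))-1\Big|\leq2(e^\sigma-1)+\frac{v(R_1\cdots R_t)^4}{Y}.
\]
\end{prop}

Our choice of parameters for Theorem \ref{relative} is
\[
R:=N^{2^{-2k-3}},\qquad f:=\frac{\phi(W)}W(\log R)1_A,\qquad m:=\Big\lfloor\frac{\ell}{(\log\ell)^2}\Big\rfloor.
\]
Applying \eqref{majorant} at the level $R$ and at the much lower level $R':=R^{1/\ell}$, we obtain two majorants:
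\begin{equation}\label{two}
f\leq\nu_R\qquad\text{and}\qquad f\leq\ell\,\nu_{R'}.
\end{equation}
The first plays the role of $\nu$. The second is used in Appendix \ref{app:dual} to verify hypothesis (ii).

\begin{prop}[Orthogonality to products of dual functions]\label{orth}
If $0\leq s\leq m$ and $D_1,\dots,D_s$ are $f$-dual functions, then
\[
|\E(\nu_R-1)D_1\cdots D_s|\leq(\log N)^{-4^{-k}}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainW} assuming Propositions \ref{lfc} and \ref{orth}]
We check hypothesis (i) of Theorem \ref{relative}. Let $D$ be an $f$-dual function and fix $x\in[L]$. Each $f_j$ is at most $1+\nu_R$, so
\[
D(x)\leq\sum_{I\subseteq J}\E_{d\in[L]}\prod_{j\in I}\nu_R(x+jd).
\]
As $w>2k$, the forms $d\mapsto x+jd$ are non-constant modulo every prime $p>w$. If such a prime divides $W(x+jd)+b$ for two different $j\in J$, then it divides $d$, and hence also $Wx+b$. Since $1\leq Wx+b\leq2N$, there are $O(\log N)=O(w)$ exceptional primes. Thus Proposition \ref{lfc} applies with $\sigma=O(1)$ and $Y=L\geq R^{4|J|}$, and gives $D(x)\leq K$ for a constant $K\geq1$ depending only on $k$.

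Hypothesis (ii) holds with $\nu=\nu_R$ and $\delta=(\log N)^{-4^{-k}}$ by Proposition \ref{orth}. For large $N$ we have $kKM^{2k+2}\leq kK\ell^{1-c_k}\leq m$. Also $2^m=(\log N)^{o(1)}$, so $2^m\delta\leq1/M$. Theorem \ref{relative} now gives
\[
\frac{\phi(W)}W(\log R)\frac{|A|}L=\E f\leq2\alpha_k(M)+\frac{k+3}M\leq(k+5)\alpha_k(M),
\]
which is the claim because $\log R\gg\log N$.
\end{proof}

\section{Remarks}

The two sieve levels serve different purposes. A product of $m$ dual functions involves about $m$ linear forms, and to control these we need a level of about $N^{1/m}$ or less. Using such a level for $\nu$ would cost a factor of about $m$ in the final density. Inside the dual functions, however, the low level only multiplies the error term by $\ell^{O(m)}=(\log N)^{o(1)}$, which is harmless.

The hypotheses of Theorem \ref{relative} differ from the linear forms condition of \cite{CFZ,RW}, which involves only boundedly many forms, and we have not reproved the relative Szemer\'edi theorem under that condition. For the primes it is not needed.

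\appendix

\section{The linear forms estimate}\label{app:sieve}

\begin{proof}[Proof of Proposition \ref{lfc}]
Put $\Gamma:=G(R_1)\cdots G(R_t)\geq1$. Expanding the squares gives
\[
\Gamma\,\E_{x\in X}\prod_{i=1}^t\nu_{R_i}(\psi_i(x))=\sum_{q_1,q_1',\dots,q_t,q_t'}\E_{x\in X}\prod_{i=1}^tu_{q_i}(\psi_i(x))\,u_{q_i'}(\psi_i(x)),
\]
where $q_i,q_i'\in\cQ(R_i)$. There are at most $Q:=(R_1\cdots R_t)^2$ terms. Each product on the right is at most $1$ in absolute value and has a period of at most $Q$ in every variable. Replacing its average over $X$ by its average over a full period therefore costs at most $vQ/Y$, and the total cost is at most $vQ^2/Y$. By the Chinese remainder theorem, the average over a full period is the product, over the primes $p$ dividing $q_1q_1'\cdots q_tq_t'$, of
\[
\gamma_p:=\E_{x\in(\ZZ/p\ZZ)^v}\prod_{i=1}^tu_p(\psi_i(x))^{a_i},
\]
where $a_i\in\{0,1,2\}$ is the exponent of $p$ in $q_iq_i'$. It suffices to show that the sum of $\prod_p\gamma_p$ over all tuples lies within $2(e^\sigma-1)\Gamma$ of $\Gamma$.

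Call $p$ \emph{shared} if at least two of the $a_i$ are non-zero. Each $W\psi_i+b$ is uniformly distributed modulo $p$, and over a period the means of $u_p$, $u_p^2$ and $|u_p|$ are $0$, $1/(p-1)$ and $2/p$. So an unshared prime has $\gamma_p=0$ unless it divides both $q_i$ and $q_i'$ for the relevant $i$, in which case $\gamma_p=1/(p-1)$. For a shared prime we keep two factors belonging to different forms and bound the rest by $1$. Since $|u_p(n)|\leq1_{p\mid Wn+b}+1/(p-1)$, this gives
\[
|\gamma_p|\leq\rho_p:=\begin{cases}2/p&\text{if $p$ is exceptional},\\ 4/(p-1)^2&\text{otherwise.}\end{cases}
\]
As $\sum_{p>w}(p-1)^{-2}\leq2/w$, we have $4^t\sum_{p>w}\rho_p\leq\sigma$.

The tuples with no shared prime contribute the sum of $1/(\phi(q_1)\cdots\phi(q_t))$ over pairwise coprime $q_i\in\cQ(R_i)$. Without the coprimality condition this sum would be exactly $\Gamma$. The multiples of $p$ contribute at most $G(R_i)/(p-1)$ to $G(R_i)$, so the condition removes at most
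\[
t^2\,\Gamma\sum_{p>w}\frac1{(p-1)^2}\leq\sigma\Gamma\leq(e^\sigma-1)\Gamma.
\]

Now consider the tuples whose set of shared primes is a given non-empty set $S$. There are at most $4^{t|S|}$ ways to decide which of the $q_i$ and $q_i'$ are divisible by which primes of $S$. In a non-zero term, what is left of $q_i$ and of $q_i'$ after removing these primes is one and the same number $n_i\in\cQ(R_i)$, and the term has absolute value at most $\prod_{p\in S}\rho_p\prod_i1/\phi(n_i)$. Summing over the $n_i$ and then over $S$, we see that all tuples with a shared prime contribute at most
\[
\Gamma\sum_{S\neq\emptyset}\prod_{p\in S}4^t\rho_p=\Gamma\Big(\prod_{p>w}(1+4^t\rho_p)-1\Big)\leq(e^\sigma-1)\Gamma
\]
in absolute value.
\end{proof}

\section{Products of dual functions}\label{app:dual}

\begin{proof}[Proof of Proposition \ref{orth}]
Let $r:=|J|=2k-2$ and $Y:=\lfloor N^{1/4}\rfloor$. Writing out the dual functions, we must bound
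\[
\Sigma:=\E_{x,d_1,\dots,d_s\in[L]}\big(\nu_R(x)-1\big)\prod_{a=1}^s\prod_{j\in J}f_{a,j}(x+jd_a).
\]
By \eqref{two} we have $0\leq f_{a,j}\leq2\ell\tau$, where $\tau:=(1+\nu_{R'})/2$.

For $y=(y_i)_{i\in J}\in[Y]^J$, replace $x$ by $x+\sum_iiy_i$ and each $d_a$ by $d_a-\sum_iy_i$. These are shifts of size $O(Y)$, and the expression being averaged is at most $R^2(\log N)^{rs}\leq N^{1/8}$ in absolute value. So $\Sigma$ changes by $O(mN^{1/8}Y/L)=O(N^{-1/9})$. Averaging over $y$ and writing $z:=(x,d_1,\dots,d_s)$, we obtain
\begin{equation}\label{shift}
\Sigma=(2\ell)^{rs}\,\E_{z,y}\,U\prod_{j\in J}F_j+O(N^{-1/9}),
\end{equation}
where
\[
U:=\nu_R\Big(x+\sum_{i\in J}iy_i\Big)-1,\qquad F_j:=\prod_{a=1}^s\frac1{2\ell}f_{a,j}\Big(x+jd_a+\sum_{i\neq j}(i-j)y_i\Big).
\]
Let $T_j$ be the product obtained from $F_j$ by putting $\tau$ in place of each $f_{a,j}/(2\ell)$. Then $0\leq F_j\leq T_j$, and neither function depends on $y_j$.

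We shall remove the $F_j$ one at a time by doubling the variables $y_j$. For the rest of the proof, $\E$ without a subscript denotes the average over $z\in[L]^{s+1}$ and $y^{(0)},y^{(1)}\in[Y]^J$. Given $I\subseteq J$ and a function $H$ of $(z,y)$, put
\[
H^I:=\prod_{\omega\in\{0,1\}^I}H\big(z,(y_i^{(\omega_i)})_{i\in J}\big),
\]
with the convention that $\omega_i=0$ for $i\notin I$. Define
\[
S_I:=\E\,U^I\prod_{j\notin I}F_j^I\prod_{j\in I}T_j^{I\setminus\{j\}}.
\]
Thus $S_\emptyset$ is the average in \eqref{shift}, while $S_J$ involves only sieve weights.

Let $j\notin I$ and write $S_I=\E F_j^IV$, where $V$ is the product of the other factors. Since $F_j^I$ does not depend on $y_j^{(0)}$ and $0\leq F_j^I\leq T_j^I$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
S_I^2\leq\big(\E\,T_j^I\big)\Big(\E\,T_j^I\big(\E_{y_j^{(0)}}V\big)^2\Big)=\big(\E\,T_j^I\big)S_{I\cup\{j\}}.
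\end{equation}
The equality follows on expanding the square, with $y_j^{(1)}$ as the second copy of $y_j^{(0)}$.

It remains to estimate $\E\,T_j^I$ and $S_J$. In these averages, $\nu_R$ and $\nu_{R'}$ are evaluated respectively at linear forms
\[
x+\sum_{i\in J}iy_i^{(\omega_i)}\qquad\text{and}\qquad x+jd_a+\sum_{i\neq j}(i-j)y_i^{(\omega_i)},
\]
each form occurring at most once. There are $2^r$ forms of the first kind and $O(m)$ of the second, in $O(m)$ variables. Their non-zero coefficients are less than $2k$ in absolute value, and no two of them involve the same set of variables. Hence any two are linearly independent modulo every prime $p>w$, and there are no exceptional primes. For any subfamily of these forms, the quantities in Proposition \ref{lfc} therefore satisfy
\[
\sigma\leq\frac{4^{O(m)}}w\leq(\log N)^{-1+o(1)},\qquad (R_1\cdots R_t)^4\leq R^{2^{r+2}+O(m/\ell)}\leq N^{1/8+o(1)}.
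\]
So the corresponding product of weights has average $1+O(\eta)$, where $\eta=(\log N)^{-1+o(1)}$ is the same for all subfamilies.

A product of values of $\tau$ is a convex combination of products of values of $\nu_{R'}$, and so $\E\,T_j^I=1+O(\eta)\leq2$. In $S_J$ we also expand the $2^r$ factors $\nu_R-1$. This produces $2^{2^r}$ averages of size $1+O(\eta)$, half of them with each sign, whence $S_J=O(\eta)$. Applying \eqref{cs} $r$ times gives $|S_\emptyset|\ll\eta^{2^{-r}}$. Finally $(2\ell)^{rs}\leq\exp(O(\ell/\log\ell))=(\log N)^{o(1)}$, so \eqref{shift} yields
\[
|\Sigma|\leq(\log N)^{-2^{-r}+o(1)}.
\]
Since $2^{-r}=4\cdot4^{-k}$, this is at most $(\log N)^{-4^{-k}}$ for large $N$.
\end{proof}

\end{document}
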